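\documentclass[aps,floats]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Large deviations for the empirical density of the doubling map at vanishing resolution:\\
the two speeds $T/\ell$ and $T$ down to the Poisson scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large deviations at level 2 for the doubling map, written in the binary space by C. Monthus (2023), describe a trajectory of length $T\to+\infty$ observed at fixed resolution. We let the number $2^\ell$ of cells diverge with $T$, in the whole regime $T/2^\ell\to\alpha\in\,]0,+\infty]$, and study the histogram of the values taken by the empirical density. (i) We prove a full large deviation principle at the anomalous speed $T/\ell$. A single rate function $J$ governs all $\alpha$. It equals the entropy $\langle\rho\ln\rho\rangle$ exactly when the law of $\rho$ is multiplicatively infinitely divisible, and it always lies within a logarithmic correction of this entropy. (ii) At the Poisson scale $\alpha<+\infty$ we prove a second principle at speed $T$, whose rate function vanishes exactly on mixtures of Poisson laws. As an application, the probability to visit at most a fraction $r$ of the cells is $r^{(1+o(1))T/\ell}$ when $T\gg2^\ell$. At the Poisson scale, visiting too few cells has speed $T/\ln T$, while visiting too many has speed $T$.
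\end{abstract}

\maketitle

\section{Introduction}

\subsection{Level 2 for chaotic maps: fixed resolution versus vanishing resolution}

The large deviations of chaotic non-invertible maps have recently been studied via deformed Frobenius-Perron operators and Doob transforms \cite{smith,gutierrez,monthus}. For the doubling map, Monthus \cite{monthus} used the backward stochastic dynamics of the binary digits to obtain the level 2 in the form $e^{-TI_2}$, with
\begin{equation}
I_2[P]=\sum_{\sigma_1,\sigma_2,\dots}P(\sigma_1,\sigma_2,\dots)\ln\frac{2P(\sigma_1,\sigma_2,\dots)}{P(\sigma_2,\sigma_3,\dots)}
\label{level2}
\end{equation}
The rigorous version of this formula \cite{DV,kifer} holds in the weak topology: one retains a fixed number $\ell$ of digits while $T\to+\infty$. It is known to fail when the number $2^\ell$ of cells is comparable to $T$. For $T=2^\ell$, a perfectly flat empirical density makes Eq. \ref{level2} vanish, whereas de Bruijn's enumeration \cite{debruijn} gives it the probability $2^{-T/2+O(\ell)}$.

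The closest results for diverging $\ell$ belong to two lines of work.

(a) Chazottes and Gabrielli \cite{CG} proved large deviation principles at speed $T$ for empirical entropies per digit when $\ell\le(1-\epsilon)\log_2T$, and noted that $2^\ell(\ln T)^2\ll T$ suffices. These principles do not resolve changes of the empirical density by factors of order one, and they stop before $T\sim2^\ell$.

(b) For $T\simeq\alpha2^\ell$, Peres and Weiss proved that the occupation numbers of the cells are typically Poissonian (see \cite{ABM}, and \cite{ABCMPW} for mixing sources). The proof in \cite{ABM} uses McDiarmid's inequality, which bounds deviations at speed $T/\ell^2$. Hochman and Paviato \cite{HP} showed that a bias of the digits destroys this behavior at the threshold $\ell^{-1/2}$, which suggests the speed $T/\ell$. Bounds on the number of strings that cover all cells are given in \cite{MEY}.

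To our knowledge, no large deviation principle for the occupation numbers was available in this regime.

\subsection{Goals of the present work}

(1) {\it What is the cost of a non-uniform empirical density at resolution $2^{-\ell}$?}

For $T$ independent points the cost is of order $T$ \cite{DNW}. For the doubling map each digit is shared by $\ell$ consecutive positions. We will show that this reduces the cost to order $T/\ell$, and that the rate function is a scaling limit of Eq. \ref{level2}.

(2) {\it What replaces the level 2 at the Poisson scale $T\sim2^\ell$?}

We will obtain two large deviation principles with different speeds, and identify which fluctuations belong to each. The resulting asymmetry between the two tails of the number of visited cells is analogous to the one known for the Wiener sausage and the range of random walks \cite{BBH,HK}.

(3) {\it What do the conditioned trajectories look like?}

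The conditioned steady states of \cite{monthus} are singular in real space. We will see that conditioning on events of probability $e^{-O(T/\ell)}$ produces instead densities of finite entropy.

\subsection{Organization of the paper and main results}

$\bullet$ In section \ref{sec_def}, we introduce the histogram of the empirical density and the rate function $J$ (Eq. \ref{defJ}).

$\bullet$ In section \ref{sec_poisson}, we show that the last digits only add Poisson noise, up to events of very small probability (Eqs \ref{poissonA} and \ref{poissonB}).

$\bullet$ In section \ref{sec_slow}, we prove the main result, namely the large deviation principle at speed $T/\ell$ (Eq. \ref{ldpslow}).

$\bullet$ In section \ref{sec_J}, we determine $J$ up to a logarithmic correction (Eq. \ref{sandwich}) and characterize the histograms where it equals the entropy (Eq. \ref{equality}).

$\bullet$ In section \ref{sec_fast}, we prove the principle at speed $T$ at the Poisson scale and find its zero set (Eqs \ref{ldpfast} and \ref{zeroset}).

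$\bullet$ In section \ref{sec_range}, these results are applied to the number of visited cells (Eqs \ref{rangedense}, \ref{rangeup}, \ref{rangelow} and \ref{slope}).

$\bullet$ Section \ref{sec_conclusion} contains our conclusions. Appendix \ref{app_tools} states the standard results that we use, and Appendix \ref{app_marker} constructs the marker words needed for the lower bounds.

\section{Empirical density at resolution $2^{-\ell}$ and its histogram}
\label{sec_def}

In this section, we define the observables and the functionals that govern their fluctuations.

\subsection{Occupation numbers in real space and in binary space}

Let $x_{t+1}=2x_t\ [\mathrm{mod}\ 1]$ with $x_0=\sum_{l\ge1}\sigma_l2^{-l}$ uniform on $[0,1[$, so that the digits $\sigma_l$ are independent and fair. The point $x_t$ lies in the dyadic cell labelled by $w\in\{0,1\}^m$ when the window $\sigma_{t+1}\dots\sigma_{t+m}$ equals $w$. We write $n(w)$ for the number of such times $t\in\{0,\dots,T-1\}$. All limits are taken for $\ell\to+\infty$, with $T=T_\ell$ and
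\begin{equation}
\alpha_\ell\equiv\frac{T}{2^\ell}\to\alpha\in\,]0,+\infty]
\label{regime}
\end{equation}
The empirical density at resolution $2^{-m}$ and its histogram are
\begin{equation}
\mathring\rho_m(w)=\frac{2^mn(w)}{T},\qquad
\mathring\pi_m=2^{-m}\sum_{w\in\{0,1\}^m}\delta_{\mathring\rho_m(w)}
\end{equation}
Thus $\mathring\pi_\ell$ records the fraction of cells that are visited $0,1,2,\dots$ times.

The backward dynamics of \cite{monthus} inserts a fair digit on the left at each step. From any starting point, its occupation numbers can be coupled to the forward ones so that at most $\ell$ visits differ. All the large deviation principles below therefore also hold for backward trajectories.

\subsection{The space of histograms and the Poisson mixtures}

Let $\mathcal H$ be the set of probability laws on $[0,+\infty[$ with mean at most $1$. It is compact for weak convergence, which is metrized by
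\begin{equation}
d(\pi,\pi')=\sum_{s=1}^{+\infty}\frac{2^{-s}}{s}\,|L_\pi(s)-L_{\pi'}(s)|,\qquad
L_\pi(s)=\int e^{-s\rho}\,d\pi(\rho)
\end{equation}
The balls of $d$ are convex, and $d(\pi,\pi')\le\mathbb E|\rho-\rho'|$ for every coupling of $\pi$ and $\pi'$. For a probability vector $q$ on a finite set $X$, let $\pi[q]$ be the law of $|X|q(x)$ when $x$ is uniform on $X$. Then
\begin{equation}
d(\pi[q],\pi[q'])\le\|q-q'\|_1
\label{dl1}
\end{equation}

For finite $\alpha$, the Poisson mixture $\Pi_\alpha\pi$ is the law of $N/\alpha$, where $\rho$ has law $\pi$ and $N$ is then Poisson with mean $\alpha\rho$. We set $\Pi_\infty\pi=\pi$. In both cases
\begin{equation}
L_{\Pi_\alpha\pi}(s)=L_\pi(s_\alpha),\qquad s_\alpha=\alpha(1-e^{-s/\alpha}),\qquad s_\infty=s
\end{equation}
so $\Pi_\alpha:\mathcal H\to\mathcal H$ is continuous and injective. The Laplace transforms of laws in $\mathcal H$ are 1-Lipschitz in $s$.

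\subsection{The level 2 at finite resolution and its scaling limit}

It will be convenient to allow all the alphabets $A=\{0,1\}^c$ with $c\ge1$. A probability vector $q$ on $A^k$ is called stationary if its marginals on the first and on the last $k-1$ letters coincide. Let $Q$ be the stationary Markov chain of order $k-1$ that extends $q$, and $Q_i$ its marginal on $i$ consecutive letters. We define
\begin{equation}
D_i=\sum_{a\in A^i}Q_i(a)\ln\big(|A|^iQ_i(a)\big),\qquad
I(q)=D_k-D_{k-1}=\sum_{a\in A^k}q(a)\ln\frac{|A|\,q(a_1,\dots,a_k)}{Q_{k-1}(a_2,\dots,a_k)}
\end{equation}
For $c=1$, $I(q)$ is Eq. \ref{level2} truncated to $k$ digits. It is convex in $q$ by the log-sum inequality.

Conditioning reduces entropy, so the increments $D_i-D_{i-1}\ge0$ are non-decreasing in $i$. They equal $I(q)$ for $i\ge k$. With Pinsker's inequality, one obtains for $0\le i\le i'$
\begin{equation}
D_{i'}-D_i\le(i'-i)I(q),\qquad
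\|Q_{i'}-Q_i\otimes\mathrm{unif}\|_1\le\sqrt{2(i'-i)I(q)}
\label{increments}
\end{equation}

The rate function of the present paper is
\begin{equation}
J(\pi)=\inf\Big\{\liminf_{n\to+\infty}k_nI(q_n)\ :\ k_n\to+\infty,\ \ q_n\text{ stationary on }A_n^{k_n},\ \ \pi[q_n]\to\pi\Big\}
\label{defJ}
\end{equation}
where the alphabets $A_n=\{0,1\}^{c_n}$ are arbitrary. By a diagonal argument, the infimum is attained and $J$ is lower semicontinuous.

\section{Poisson statistics produced by the last binary digits}
\label{sec_poisson}

In this section, we compare the resolution $\ell$ with the coarser resolution $m=\ell-j$, for $1\le j<\min(\ell,T)$.

\subsection{Martingale associated to the visits of a coarse cell}

Fix $s\ge1$ and set
\begin{equation}
z=e^{-s/\alpha_\ell},\qquad\zeta=1-(1-z)2^{-j},\qquad\theta=\frac{s}{2^j\alpha_\ell}=\frac{s2^m}{T}
\end{equation}
so that $0\le1-\zeta\le\theta$. Let $n_t(\cdot)$ count the visits before time $t$. For a coarse cell $u\in\{0,1\}^m$ define
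\begin{equation}
V_t(u)=2^{-j}\sum_{v\in\{0,1\}^j}z^{n_t(uv)},\qquad Y_t(u)=V_t(u)-\zeta^{n_t(u)}\in[-1,1]
\end{equation}
Initially $Y_0=0$. If the window at time $t$ is $u_tv_t$, only $Y(u_t)$ changes:
\begin{equation}
Y_{t+1}(u_t)=\zeta Y_t(u_t)+\xi_t,\qquad
\xi_t=(1-\zeta)\big[V_t(u_t)-z^{n_t(u_tv_t)}\big],\qquad|\xi_t|\le\theta
\label{Ystep}
\end{equation}

Call $u$ good if it has no period smaller than $j$. Fewer than $2^j$ words are not good. Two visits to a good cell are at least $j$ steps apart. Hence, when $u_t$ is good, the numbers $n_t(u_tv)$ are determined by $\sigma_1,\dots,\sigma_{t+m}$, while $v_t$ is uniform and independent of these digits.

Let $X_t=\zeta Y_t(u_t)\xi_t/\theta$ if $u_t$ is good, and $X_t=0$ otherwise. Then $|X_t|\le1$, the variable $X_t$ depends on the first $t+\ell$ digits, and it has mean zero given the first $t+\ell-j$ digits. The $X_t$ are thus martingale differences along each residue class of $t$ modulo $j$. Each class has at most $2T/j$ elements, so Azuma's inequality gives, for $y>0$,
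\begin{equation}
\mathbb P\Big(\sum_{t<T}X_t>yT\Big)\le j\,e^{-y^2T/(4j)}
\label{azuma}
\end{equation}

\subsection{Consequences for the histogram}

Squaring Eq. \ref{Ystep} and summing over time yields $\sum_{u\ \mathrm{good}}Y_T(u)^2\le T\theta^2+2\theta\sum_tX_t$. Outside the event of Eq. \ref{azuma}, we obtain
\begin{equation}
2^{-m}\sum_uY_T(u)^2\le2^{j-m}+s\theta+2sy
\end{equation}
The average of $V_T(u)$ over $u$ is $L_{\mathring\pi_\ell}(s)$, and the average of $e^{-(1-\zeta)n(u)}$ is $L_{\mathring\pi_m}(s_{\alpha_\ell})$. Moreover $0\le e^{-(1-\zeta)n}-\zeta^n\le n\theta^2/2$, and the average of $n(u)\theta^2/2$ is $s\theta/2$. By the Cauchy-Schwarz inequality, outside the event of Eq. \ref{azuma},
\begin{equation}
\big|L_{\mathring\pi_\ell}(s)-L_{\mathring\pi_m}(s_{\alpha_\ell})\big|\le\sqrt{2^{2j-\ell}+s\theta+2sy}+\frac{s\theta}{2}
\end{equation}

To control $d$ with a given accuracy $\eta>0$, finitely many values of $s$ suffice. We will use two choices of $j$.

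(a) With $j=\lceil3\log_2\ell\rceil$ and $y$ small, one obtains
\begin{equation}
\lim\frac{\ell}{T}\ln\mathbb P\big(d(\mathring\pi_\ell,\Pi_\alpha\mathring\pi_m)>\eta\big)=-\infty
\label{poissonA}
\end{equation}

(b) With $j$ large but fixed and $y$ small, one obtains
\begin{equation}
\limsup\frac1T\ln\mathbb P\big(d(\mathring\pi_\ell,\Pi_\alpha\mathcal H)>\eta\big)<0
\label{poissonB}
\end{equation}

\section{Large deviations of the histogram at speed $T/\ell$}
\label{sec_slow}

In this section, we prove that in the whole regime of Eq. \ref{regime}, the histogram $\mathring\pi_\ell$ satisfies the large deviation principle on $\mathcal H$ (in the sense of Eq. \ref{defLDP}) with
\begin{equation}
\text{speed }\ \frac T\ell\quad\text{and rate function}\quad
J_\alpha(\nu)=\begin{cases}J(\pi)&\text{if }\nu=\Pi_\alpha\pi\text{ with }\pi\in\mathcal H\\+\infty&\text{otherwise}\end{cases}
\label{ldpslow}
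\end{equation}
Throughout the section $m=\ell-\lceil3\log_2\ell\rceil$, so that $T/2^m\ge\alpha_\ell\ell^3$. By Eq. \ref{poissonA} and Appendix \ref{app_tools}, it is enough to prove the principle for $\mathring\pi_m$ with the rate function $J$.

\subsection{Upper bound via the level 2 at resolution $m$}

We use the method of types, as in \cite{CG}. Let $\mathring q$ be the frequency vector of the windows of length $m$ in the string $\sigma_1\dots\sigma_T$ read cyclically. It is stationary, and $d(\mathring\pi_m,\pi[\mathring q])\le2m/T$. The number of its possible values is at most
\begin{equation}
\binom{T+2^m}{2^m}\le\Big[e\Big(1+\frac{T}{2^m}\Big)\Big]^{2^m}=e^{o(T/\ell)}
\end{equation}

For a string with $\mathring q=q$, the cyclic product of the $T$ transition probabilities $q(\sigma_{t+m}|\sigma_{t+1}\dots\sigma_{t+m-1})$ equals $2^{-T}e^{TI(q)}$. Removing the $m-1$ factors that wrap around can only increase this product, and the remaining products sum to at most $2^{m-1}$ over all strings. Hence $\mathbb P(\mathring q=q)\le2^me^{-TI(q)}$.

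For a closed set $F\subset\mathcal H$, this gives
\begin{equation}
\frac\ell T\ln\mathbb P(\mathring\pi_m\in F)\le o(1)-\min\big\{mI(q)\ :\ q\text{ stationary on }\{0,1\}^m,\ d(\pi[q],F)\le2m/T\big\}
\end{equation}
Any sequence of minimizers has a subsequence whose histograms converge to a point of $F$. By Eq. \ref{defJ}, the upper limit of the right-hand side is at most $-\inf_FJ$.

\subsection{Lower bound via a diluted deformation of the dynamics}

Fix $\pi$ with $J(\pi)<+\infty$ and $\eta>0$. By Eq. \ref{defJ}, there is a stationary $q$ on some $A^k$ with
\begin{equation}
kI(q)\le J(\pi)+\eta,\qquad d(\pi[q],\pi)<\frac\eta3,\qquad\sqrt{2kI(q)}\;k^{-1/4}<\frac\eta3
\label{choiceq}
\end{equation}
We keep $q$ fixed and stretch its Markov extension $Q$ so that about $k$ of its letters fall in each window of length $m$.

For this we use the markers of Appendix \ref{app_marker}. They are non-overlapping words of length $B=O(\ln\ell)$ that occur at a given position with probability $p\sim k/\ell$. Each marker carries a letter of $A$. Given all the rest of a uniform string, the carried letters are independent and uniform.

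\subsubsection{Entropic cost of the deformation}

Cut the digits into blocks of length $\ell^2$. The deformed law $\tilde{\mathbb P}$ is obtained from the uniform law as follows. In each block, overwrite the letters carried by the markers with the successive letters of an independent copy of $Q$.

A block with $N$ markers costs the relative entropy $D_N\le NI(q)$, and it contains at most $p\ell^2$ markers on average. On the $\lceil(T+m)/\ell^2\rceil$ relevant blocks, the total relative entropy is therefore
\begin{equation}
\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)\le\big(kI(q)+o(1)\big)\frac T\ell
\label{cost}
\end{equation}

\subsubsection{Typical empirical density of the deformed dynamics}

For $w\in\{0,1\}^m$, let $N(w)$ be the number of markers entirely contained in $w$, and $a(w)$ the sequence of their letters. Define the probability vector
\begin{equation}
q'(w)=2^{-m}|A|^{N(w)}Q_{N(w)}\big(a(w)\big)
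\end{equation}
Consider a window inside a block. If one overwrites only the markers entirely contained in it, the window has law $q'$, by stationarity of $Q$. Overwriting the other markers has no effect on it unless one of them straddles an end of the window, which has probability at most $2Bp$. Under $\tilde{\mathbb P}$, the law of the window is thus within $4Bp\to0$ of $q'$ in the norm $\|\cdot\|_1$.

Up to an error $O(1/\ell)$ in this norm, the vector $n(\cdot)/T$ is the average of $M=\lfloor T/\ell^2\rfloor$ independent and identically distributed probability vectors, namely the frequencies of the windows inside each block. The variances of the $2^m$ coordinates of this average sum to at most $1/M$. Its expected distance to its mean is then at most $\sqrt{2^m/M}=O((\alpha_\ell\ell)^{-1/2})$. By Eq. \ref{dl1},
\begin{equation}
d(\mathring\pi_m,\pi[q'])\to0\quad\text{in }\tilde{\mathbb P}\text{-probability}
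\label{lln}
\end{equation}

\subsubsection{Identification of the histogram}

Let $w$ be uniform and $N=N(w)$. The law $\pi[q']$ is that of $|A|^NQ_N(a_1,\dots,a_N)$, where the $a_i$ are uniform, independent, and independent of $N$. Eq. \ref{increments} gives
\begin{equation}
d(\pi[q'],\pi[q])\le\sqrt{2I(q)\,\mathbb E|N-k|}
\end{equation}
The variable $N$ is a sum of indicators, any two of which are independent or mutually exclusive. So $\mathrm{Var}\,N\le\mathbb EN\to k$, and $\limsup\mathbb E|N-k|\le\sqrt k$.

With Eqs \ref{choiceq} and \ref{lln}, the event $d(\mathring\pi_m,\pi)<\eta$ has $\tilde{\mathbb P}$-probability tending to one. Eq. \ref{cost} and the entropy inequality of Eq. \ref{entropyineq} give
\begin{equation}
\liminf\frac\ell T\ln\mathbb P\big(d(\mathring\pi_m,\pi)<\eta\big)\ge-J(\pi)-\eta
\end{equation}
Letting $\eta\to0$ proves the lower bound for open sets and completes the proof of Eq. \ref{ldpslow}.

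\section{Explicit properties of the rate function $J$}
\label{sec_J}

In this section, we compare $J$ with the entropy, defined by $S(\pi)=\int\rho\ln\rho\,d\pi(\rho)$ if $\pi$ has mean one, and by $S(\pi)=+\infty$ otherwise.

\subsection{Two-sided bounds}

Eq. \ref{increments} gives $S(\pi[q])=D_k\le kI(q)$. A bound on $S$ implies uniform integrability, so $S$ is lower semicontinuous on $\mathcal H$. Therefore $J\ge S$.

For an upper bound, we use the following discretization. A probability density $g$ on $[0,1]$ defines a probability vector $g^{[c]}$ on $\{0,1\}^c$ by integration over the dyadic intervals. By Jensen's inequality,
\begin{equation}
I\big((g^{[c]})^{\otimes k}\big)\le\int_0^1g\ln g
\label{discretize}
\end{equation}

Let $\pi$ have mean one and set $\bar\pi(y)=\pi(]y,+\infty[)$, so that $\int_0^\infty\bar\pi=1$. Let $g_y$ be the uniform density on $[0,\bar\pi(y)^{1/k}]$. On the cube $[0,1]^k$, consider the mixture
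\begin{equation}
\int_0^\infty dy\,\bar\pi(y)\prod_{i=1}^kg_y(U_i)=\int_0^\infty dy\,\mathbf 1_{U\le\bar\pi(y)}\equiv G(U),\qquad U=\big(\max_iU_i\big)^k
\end{equation}
When the $U_i$ are independent and uniform, $U$ is uniform and $G(U)$ has law $\pi$.

The discretized mixture $q=\int dy\,\bar\pi(y)(g_y^{[c]})^{\otimes k}$ is stationary. Its density converges in $L^1$ to $G(U)$ as $c\to+\infty$, so $\pi[q]\to\pi$. By convexity of $I$ and Eq. \ref{discretize}, for every $k$,
\begin{equation}
kI(q)\le C(\pi)\equiv-\int_0^\infty\bar\pi(y)\ln\bar\pi(y)\,dy
\end{equation}
Hence $J\le C$.

The quantity $C$ is the channel simulation divergence of information theory, and its comparison with $S$ is known \cite{LE,GF}. Here is a short derivation. One has $\mathbb E[G(U)\ln(1/U)]=C+1$. The Gibbs inequality of Eq. \ref{gibbs} gives $\gamma(C+1)\le S-\ln(1-\gamma)$ for $0\le\gamma<1$. So $C$ is finite when $S$ is, and the choice $\gamma=C/(C+1)$ gives $C-\ln(1+C)\le S$.

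In conclusion, $J(\pi)$ is finite if and only if $S(\pi)$ is finite, and then
\begin{equation}
S(\pi)\le J(\pi)\le S(\pi)+\ln\big(1+J(\pi)\big)
\label{sandwich}
\end{equation}

\subsection{Histograms for which the rate function equals the entropy}

Write $\pi*\pi'$ for the law of the product of two independent variables with laws $\pi$ and $\pi'$. Call $\pi$ divisible if it is a $k$-th power for this operation for every $k$. For $S(\pi)<+\infty$, we now show that
\begin{equation}
J(\pi)=S(\pi)\quad\Longleftrightarrow\quad\pi\text{ is divisible}
\label{equality}
\end{equation}

(a) Let $\pi'$ be divisible with $S(\pi')<+\infty$. For each $k$, it is the law of $\prod_{i\le k}g(U_i)$ for some probability density $g$ with $k\int g\ln g=S(\pi')$. By Eq. \ref{discretize}, the stationary vector $(g^{[c]})^{\otimes k}$ has $kI\le S(\pi')$, and its histogram tends to $\pi'$ as $c\to+\infty$.

Now take the tensor product of these vectors with an optimal sequence for any $\pi$ in Eq. \ref{defJ}, using product alphabets. The values of $I$ add and the histograms multiply, so
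\begin{equation}
J(\pi*\pi')\le J(\pi)+S(\pi')
\label{product}
\end{equation}
The choice $\pi=\delta_1$ gives $J(\pi')=S(\pi')$.

(b) Conversely, let $J(\pi)=S(\pi)<+\infty$, and take an optimal sequence with $kI(q)\to J(\pi)$. Then $I(q)\to0$, and lower semicontinuity of $S$ gives $\epsilon\equiv kI(q)-D_k\to0$. Since $\epsilon$ is the sum of the non-negative terms $I(q)-(D_i-D_{i-1})$, one has $D_i\ge iI(q)-\epsilon$ for all $i\le k$.

Fix an integer $h$ and let $i=\lfloor k/h\rfloor$. Then
\begin{equation}
\mathrm{KL}\big(Q_{hi}\,\|\,Q_i^{\otimes h}\big)=D_{hi}-hD_i\le h\epsilon
\end{equation}
With Pinsker's inequality and Eq. \ref{increments}, $d(\pi[q],\pi[Q_i]^{*h})\le\sqrt{2hI(q)}+\sqrt{2h\epsilon}\to0$. A limit point of $\pi[Q_i]$ in $\mathcal H$ is therefore an $h$-th root of $\pi$. This proves Eq. \ref{equality}.

Two divisible families will be used below. The first is
\begin{equation}
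\chi_x=(1-e^{-x})\delta_0+e^{-x}\delta_{e^x},\qquad J(\chi_x)=x
\label{chi}
\end{equation}
The second is the law $\pi_{\beta,u}$ of $u^Ne^{-\beta(u-1)}$, where $u\ge0$ and $N$ is Poisson with mean $\beta$. For this family
\begin{equation}
J(\pi_{\beta,u})=\beta f(u),\qquad f(u)\equiv u\ln u-u+1
\label{jump}
\end{equation}

\subsection{Discussion: conditioned trajectories}

Condition the trajectory on any event of probability at least $e^{-xT/\ell}$. By Eq. \ref{ldpslow}, the distance from $\mathring\pi_\ell$ to $\Pi_\alpha\{J\le x\}$ tends to zero in conditional probability. The laws in $\{J\le x\}$ have mean one and entropy at most $x$. So no positive fraction of the mass concentrates on a vanishing fraction of the cells, in contrast with the singular conditioned states found in \cite{monthus} at speed $T$.

\section{Large deviations at speed $T$ at the Poisson scale}
\label{sec_fast}

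In this section $\alpha<+\infty$. For $\nu\in\mathcal H$, write $P_\ell(\eta)=\mathbb P(d(\mathring\pi_\ell,\nu)<\eta)$ for the trajectory of length $T_\ell$. We prove that $\mathring\pi_\ell$ satisfies the large deviation principle with
\begin{equation}
\text{speed }\ T\quad\text{and rate function}\quad K_\alpha(\nu)=-\lim_{\eta\to0}\limsup_{\ell\to+\infty}\frac{\ln P_\ell(\eta)}{T_\ell}
\label{ldpfast}
\end{equation}
By the local criterion of Appendix \ref{app_tools}, it suffices to show that for every $\eta>0$
\begin{equation}
\liminf_{\ell\to+\infty}\frac{\ln P_\ell(2\eta)}{T_\ell}\ge\limsup_{k\to+\infty}\frac{\ln P_k(\eta)}{T_k}
\label{superadd}
\end{equation}
The idea is to assemble a trajectory at resolution $\ell$ from $2^{\ell-k}$ independent trajectories at a large fixed resolution $k$. Changing the sequence $T_\ell$ at fixed $\alpha$ moves the histogram by a deterministic $o(1)$, so $K_\alpha$ depends only on $\alpha$.

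\subsection{Circulations on the de Bruijn graph}

The graph $\mathcal G_\ell$ has the words of length $\ell-1$ as vertices. Each word of length $\ell$ is an edge from its prefix to its suffix. The trajectory is a random walk on $\mathcal G_\ell$ with uniform starting vertex. We generate it with stacks \cite{DF}: each vertex $v$ holds an independent sequence of fair digits, and the $i$-th departure from $v$ appends the $i$-th digit of this sequence.

A circulation is a non-negative integer function $n$ on the edges with equal inflow and outflow $n(v)$ at every vertex. Its mass is $|n|=\sum_wn(w)$ and its histogram is $\pi[n/|n|]$. Let $F_n$ be the event that, for every $v$, the first $n(v)$ digits of its stack contain exactly $n(v1)$ ones. Its probability is
\begin{equation}
W(n)=\prod_v\binom{n(v)}{n(v1)}2^{-n(v)}
\end{equation}

At resolution $k$, given the first $T_k$ steps, the walk is back at its starting vertex $k-1$ steps later with probability $2^{1-k}$. Its edge counts then form a circulation $n$, and $F_n$ holds. So for large $k$,
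\begin{equation}
\sum_{n\in\mathcal N}W(n)\ge2^{-k}P_k(\eta)
\end{equation}
where $\mathcal N$ is the set of circulations on $\mathcal G_k$ with mass $T_k+k-1$ and histogram at distance less than $3\eta/2$ from $\nu$.

\subsection{Cutting the graph along a small set of vertices}

Let $b=\lceil\frac12\log_2k\rceil$. The height of a vertex $v$ of $\mathcal G_k$ is the smallest $i\ge0$ such that the word $0^b1$ starts at position $\lfloor k/2\rfloor-i$ in $v$. The cut $\Gamma$ consists of the vertices whose height is zero, larger than $k/4$, or undefined. The fraction of vertices in $\Gamma$ is at most
\begin{equation}
2^{-b-1}+\big(1-2^{-b-1}\big)^{\lfloor k/(4b+4)\rfloor}\to0
\end{equation}
Along every edge between two vertices outside $\Gamma$, the height increases by exactly one.

At most $4|\Gamma|$ edges touch $\Gamma$. The values of $n\in\mathcal N$ on these edges, which we call boundary values, can be chosen in at most $\binom{|n|+4|\Gamma|}{4|\Gamma|}=e^{o(T_k)}$ ways. So there is a subset $\mathcal N_*\subset\mathcal N$ with common boundary values such that
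\begin{equation}
Z\equiv\sum_{n\in\mathcal N_*}W(n)\ge e^{-o(T_k)}P_k(\eta)
\label{Zk}
\end{equation}

\subsection{Lifting to the resolution $\ell$}

For $\ell>k$, define $(\Delta w)_i=w_i+w_{i+\ell-k}\ [\mathrm{mod}\ 2]$, a variant of Lempel's homomorphism \cite{lempel}. It maps $\mathcal G_\ell$ onto $\mathcal G_k$ and is $2^{\ell-k}$-to-one. It is bijective on the incoming edges and on the outgoing edges of each vertex, so it is a covering map.

This covering is trivial above $\mathcal G_k\setminus\Gamma$. Indeed, take a closed path in $\mathcal G_k\setminus\Gamma$ whose edges may be crossed in either direction. The number of forward steps minus the number of backward steps is a difference of heights, so it stays in $[-k/4,k/4]$ and ends at zero. A lift of this path from $x$ to $x'$ thus never erases the $\ell-1-2\lfloor k/4\rfloor\ge\ell-k$ central digits of $x$. Since $\Delta x=\Delta x'$, the word $x+x'$ has period $\ell-k$. It vanishes on $\ell-k$ consecutive positions, so $x=x'$.

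Consequently $\mathcal G_\ell\setminus\Delta^{-1}\Gamma$ is a disjoint union of $2^{\ell-k}$ copies of $\mathcal G_k\setminus\Gamma$. Choose an element $n_i\in\mathcal N_*$ for each copy $i$. Set $n(w)=n_i(\Delta w)$ on the edges of copy $i$, and use the common boundary value at $\Delta w$ on the edges that touch $\Delta^{-1}\Gamma$. This defines a circulation $n$ on $\mathcal G_\ell$ with
\begin{equation}
W(n)=\prod_iW(n_i),\qquad|n|=2^{\ell-k}(T_k+k-1),\qquad n(v)\le T_k+k-1
\end{equation}
Its histogram is the average of those of the $n_i$, so it lies within $3\eta/2$ of $\nu$.

The events $F_n$ for different choices of $(n_i)$ are disjoint. Indeed, on $F_n$ the stacks and the boundary values determine $n$ by induction on the height of $\Delta v$: the inflow gives $n(v)$, and the stack of $v$ then gives the two outflows. The union of these events therefore has probability $Z^{2^{\ell-k}}$.

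\subsection{The trajectory follows almost all of the lifted circulation}

Let $\epsilon=\alpha\eta/30$. Take $k$, and then $\ell$, large enough that $\big||n|-T_\ell\big|\le\epsilon2^\ell$. We condition on $F_n$ and on the first $n(v)$ digits of each stack, which we call reserved. A step that reads a later digit is called free.

Suppose that the unused reserved digits form a circulation, as they do initially. Starting from a vertex $v$, the walk reads reserved digits until it reaches a vertex that has none left. By balance of the flows, this vertex is $v$. The unused reserved digits then form a circulation again, and the walk makes a free step.

The trajectory is thus a free walk $v_0,v_1,\dots$ with closed loops inserted. The free walk is an ordinary random walk on $\mathcal G_\ell$, independent of the reserved digits. After $M=\lceil\epsilon2^\ell\rceil$ free steps, the unused reserved digits form a circulation $n'\le n$ that vanishes at $v_0,\dots,v_{M-1}$. We now show that $n'$ is small.

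For $n(v)>0$, let $\varphi(v)$ be the vertex to which the last reserved digit of $v$ leads. If $n'(v)>0$, this digit is unused, so $n'(\varphi(v))>0$. Hence $n'(v)>0$ forces $v_0,\dots,v_{M-1}$ to avoid the set
\begin{equation}
O_v=\{v,\varphi(v),\dots,\varphi^{\Lambda-1}(v)\}
\end{equation}
for any integer $\Lambda$. This set has $\Lambda$ distinct elements unless $v$ reaches a cycle of length less than $\Lambda$ in fewer than $\Lambda$ steps. There are at most $4^\Lambda$ such exceptional vertices.

For any other $v$, let $X$ be the number of times $t<M$ with $v_t\in O_v$. Then $\mathbb EX\ge2\epsilon\Lambda$. The vertices $v_t$ and $v_{t+i}$ are independent for $i\ge\ell-1$. For smaller $i$, the probability that $v_{t+i}\in O_v$ given $v_t$ is at most $\min(1,\Lambda2^{-i})$, and these bounds sum to at most $\log_2\Lambda+2$. So $\mathrm{Var}\,X\le(2\log_2\Lambda+5)\,\mathbb EX$, and Chebyshev's inequality gives
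\begin{equation}
\mathbb E|n'|\le(T_k+k-1)\Big[4^\Lambda+2^{\ell-1}\,\frac{2\log_2\Lambda+5}{2\epsilon\Lambda}\Big]
\end{equation}
Choose $\Lambda$ large in terms of $k$ and $\epsilon$. For large $\ell$, one then has $|n'|\le\epsilon2^\ell$ with probability at least $1/2$.

On this event, the edge counts after the $M$-th free step differ from $n$ by at most $3\epsilon2^\ell$ in the norm $\|\cdot\|_1$. The elapsed time differs from $T_\ell$ by at most $4\epsilon2^\ell$. The counts at time $T_\ell$ therefore differ from $n$ by at most $7\epsilon2^\ell$. By Eq. \ref{dl1}, the two histograms are within $14\epsilon/\alpha_\ell<\eta/2$ of each other.

We conclude that $P_\ell(2\eta)\ge\frac12Z^{2^{\ell-k}}$ for large $\ell$. The left-hand side of Eq. \ref{superadd} is thus at least $(\ln Z)/(\alpha2^k)$ for all large $k$. Eq. \ref{Zk} then gives Eq. \ref{superadd}, which proves Eq. \ref{ldpfast}.

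\subsection{Zero set of the rate function $K_\alpha$}

Eq. \ref{poissonB} shows that $K_\alpha>0$ outside the compact set $\Pi_\alpha\mathcal H$. Eqs \ref{ldpslow} and \ref{sandwich} show that $K_\alpha(\Pi_\alpha\pi)=0$ whenever $S(\pi)<+\infty$. Such laws are dense in $\mathcal H$: one truncates $\pi$, and restores the mean with a small distant atom. Since $K_\alpha$ is lower semicontinuous,
\begin{equation}
K_\alpha(\nu)=0\quad\Longleftrightarrow\quad\nu\in\Pi_\alpha\mathcal H
\label{zeroset}
\end{equation}

\section{Example of the number of visited cells}
\label{sec_range}

In this section, the general results are applied to the number $R$ of cells of size $2^{-\ell}$ visited by the trajectory. Equivalently, $R$ is the number of distinct words of length $\ell$ in a random binary string.

\subsection{Explicit large deviations for $T\gg2^\ell$}

For $\alpha=+\infty$ and $0<r<1$, we show that
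\begin{equation}
\lim\frac\ell T\ln\mathbb P\big(R\le r2^\ell\big)=\ln r
\label{rangedense}
\end{equation}
The event means that $\mathring\pi_\ell$ lies in the closed set $\{\pi:\pi(\{0\})\ge1-r\}$. On this set, Jensen's inequality gives $J\ge S\ge\ln(1/r)$, with $S=\ln(1/r)$ only for $\pi=\chi_{\ln(1/r)}$. Eq. \ref{ldpslow} gives the upper bound.

For the lower bound, take $x>\ln(1/r)$ and markers of probability $p\sim x/\ell$. By Eq. \ref{avoid}, the fraction of cells whose label contains no marker is at most $e^{-x}+o(1)<r$. By the same equation, the first $T+\ell-1$ digits contain no marker with probability $e^{-(x+o(1))T/\ell}$. In that case only these cells are visited. Letting $x$ decrease to $\ln(1/r)$ proves Eq. \ref{rangedense}.

The minimizer being unique, $\mathring\pi_\ell$ converges to $\chi_{\ln(1/r)}$ in probability conditionally on $R\le r2^\ell$. The conditioned empirical density is asymptotically flat on the visited cells.

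The same law holds for the empirical R\'enyi entropies $H_\gamma=\frac1{1-\gamma}\ln\sum_w(n(w)/T)^\gamma$ with $0<\gamma<1$. The deficit $\ell\ln2-H_\gamma$ is the value at $\mathring\pi_\ell$ of the functional $\frac1{\gamma-1}\ln\int\rho^\gamma d\pi$. This functional is continuous from $\mathcal H$ to $[0,+\infty]$, is at most $S$ by Jensen's inequality, and equals $x$ at $\chi_x$. Hence, for every $x>0$,
\begin{equation}
\lim\frac\ell T\ln\mathbb P\big(H_\gamma\le\ell\ln2-x\big)=-x
\end{equation}

\subsection{Two different speeds at the Poisson scale}

Let $\alpha<+\infty$. For large $\ell$ one has $R/2^\ell=\int\min(1,2\alpha\rho)\,d\mathring\pi_\ell(\rho)$, which is a continuous functional of the histogram. So $R/2^\ell$ inherits both large deviation principles by contraction. At $\Pi_\alpha\pi$ this functional equals $1-L_\pi(\alpha)$. By Jensen's inequality, it is at most the typical value $r_*=1-e^{-\alpha}$.

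\subsubsection{Upper tail}

For $r_*<r<\min(1,\alpha)$, Eq. \ref{poissonB} gives the last inequality in
\begin{equation}
-\ln2\le\liminf\frac1T\ln\mathbb P\big(R\ge r2^\ell\big)\le\limsup\frac1T\ln\mathbb P\big(R\ge r2^\ell\big)<0
\label{rangeup}
\end{equation}
The first inequality holds because a de Bruijn sequence realizes $R=\min(T,2^\ell)$.

\subsubsection{Lower tail}

For $0<r<r_*$, one has
\begin{equation}
\lim\frac\ell T\ln\mathbb P\big(R\le r2^\ell\big)=-\Psi_\alpha(r),\qquad
\Psi_\alpha(r)=\min\big\{J(\pi):L_\pi(\alpha)\ge1-r\big\}
\label{rangelow}
\end{equation}
The law $\chi_{\ln(1/r)}$ shows that $\Psi_\alpha(r)\le\ln(1/r)$. To see that the bounds for open and closed sets agree, replace a minimizer $\pi$ by $\pi*\chi_x$. This strictly increases $L_\pi(\alpha)$ by Jensen's inequality, and increases $J$ by at most $x$ by Eq. \ref{product}. One then lets $x\to0$.

The behavior of $\Psi_\alpha$ near $r_*$ is explicit. With $f$ defined in Eq. \ref{jump}, let
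\begin{equation}
g_\alpha(u)=e^{-\alpha u}-e^{-\alpha}+\alpha e^{-\alpha}(u-1),\qquad
\kappa(\alpha)=\inf_{u\ge0,\ u\ne1}\frac{f(u)}{g_\alpha(u)}
\end{equation}
The ratio is continuous and positive, tends to $e^\alpha/\alpha^2$ at $u=1$, and diverges at infinity. So $\kappa(\alpha)>0$. For $\pi$ of mean one,
\begin{equation}
J(\pi)\ge\int f\,d\pi\ge\kappa(\alpha)\int g_\alpha\,d\pi=\kappa(\alpha)\big(L_\pi(\alpha)-e^{-\alpha}\big)
\end{equation}
Conversely, the laws $\pi_{\beta,u}$ have $J=\beta f(u)$ and $L_{\pi_{\beta,u}}(\alpha)=e^{-\alpha}+\beta g_\alpha(u)+O(\beta^2)$. Therefore
\begin{equation}
\Psi_\alpha(r)\ge\kappa(\alpha)(r_*-r),\qquad\lim_{r\uparrow r_*}\frac{\Psi_\alpha(r)}{r_*-r}=\kappa(\alpha)
\label{slope}
\end{equation}
The rate function thus vanishes linearly at the typical value.

For $\alpha=1$, both $f$ and $g_1$ vanish together with their first derivatives at $u=1$. Moreover $f''/g_1''=e^u/u\ge e$, with equality at $u=1$. Hence $\kappa(1)=e$.

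\section{Conclusions}
\label{sec_conclusion}

We have extended the level 2 of the doubling map from fixed resolution to all resolutions of Eq. \ref{regime}.

(1) The fluctuations of the empirical density by factors of order one have speed $T/\ell$.

(1a) Their rate function $J$ is the scaling limit of the level-2 functional of \cite{monthus}. The ratio $\alpha=T/2^\ell$ enters only through a final Poisson sampling.

(1b) The function $J$ equals the entropy exactly on divisible laws, which is enough to obtain Eqs \ref{rangedense} and \ref{slope} in closed form.

(2) At the Poisson scale, the histograms that are not Poisson mixtures have speed $T$. A random string of length $T=2^\ell$ typically contains a fraction $1-1/e$ of all words of length $\ell$. A further deficit $\delta$ has probability $\exp[-(\Psi_1(1-1/e-\delta)+o(1))T/\ell]$, with $\Psi_1(1-1/e-\delta)\sim e\delta$ for small $\delta$. Any fixed excess is exponentially unlikely in $T$. The speed $T/\ell^2$ given by McDiarmid's inequality is therefore not sharp on either side.

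The proofs use only the fact that the itinerary consists of independent fair digits. They apply without change to the tent map, and to the logistic map $4x(1-x)$ with its invariant measure and its symbolic cells. We have not found a closed form for $J$ on non-divisible laws or for $K_\alpha$, and we have not treated the regime $T\ll2^\ell$ or general nonlinear expanding maps.

\appendix

\section{Reminder on large deviations and entropy inequalities}
\label{app_tools}

Random elements $\xi_\ell$ of a compact metric space satisfy the large deviation principle with speed $v_\ell\to+\infty$ and lower semicontinuous rate function $\Phi$ if, for every open set $O$ and every closed set $F$,
\begin{equation}
\liminf\frac{\ln\mathbb P(\xi_\ell\in O)}{v_\ell}\ge-\inf_O\Phi,\qquad
\limsup\frac{\ln\mathbb P(\xi_\ell\in F)}{v_\ell}\le-\inf_F\Phi
\label{defLDP}
\end{equation}
We use three results from \cite{DZ}.

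(i) Contraction (Theorem 4.2.1). For a continuous map $\psi$, the images $\psi(\xi_\ell)$ satisfy the principle with rate function $y\mapsto\inf_{\psi^{-1}(y)}\Phi$.

(ii) Exponential equivalence (Theorem 4.2.13). If $v_\ell^{-1}\ln\mathbb P(d(\xi_\ell,\xi'_\ell)>\eta)\to-\infty$ for every $\eta>0$, then $\xi'_\ell$ satisfies the same principle as $\xi_\ell$.

(iii) Local criterion (Theorem 4.1.11, with compactness). Suppose that for every $\nu$, the lower and upper limits of $v_\ell^{-1}\ln\mathbb P(d(\xi_\ell,\nu)<\eta)$ have a common limit $-\Phi(\nu)$ as $\eta\to0$. Then the principle holds with rate function $\Phi$.

We also use the following classical inequalities. Azuma's inequality states that a sum of $N$ martingale differences bounded by $1$ exceeds $x>0$ with probability at most $e^{-x^2/2N}$. Pinsker's inequality reads $\|q-q'\|_1^2\le2\,\mathrm{KL}(q\|q')$. For an event $E$, the entropy inequality is
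\begin{equation}
\tilde{\mathbb P}(E)\ln\frac1{\mathbb P(E)}\le\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)+\ln2
\label{entropyineq}
\end{equation}
For $G\ge0$ with $\mathbb EG=1$ and $h\ge0$, the Gibbs inequality is
\begin{equation}
\mathbb E[Gh]\le\mathbb E[G\ln G]+\ln\mathbb E\,e^h
\label{gibbs}
\end{equation}

\section{Non-overlapping markers with a prescribed small probability}
\label{app_marker}

Marker words are a classical tool of ergodic theory \cite{KS}. We give here the version used in the main text.

Fix $A=\{0,1\}^c$ and a target probability $p_0\to0$. Choose $b$ with $2^{-b-3}<p_0\le2^{-b-2}$, and let $b'=\lfloor b/2\rfloor$. Choose a set $V\subset\{0,1\}^{b'}$ with $|V|=\lceil p_02^{b+b'+2}\rceil$. The markers are the words
\begin{equation}
0^b\,1\,v\,a\,1,\qquad v\in V,\quad a\in A
\end{equation}
where $a$ is the carried letter. Their length is $B=b+b'+c+2=O(\ln(1/p_0))$. A marker starts at a given position with probability $p=|V|2^{-b-b'-2}\sim p_0$.

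For small $p_0$ one has $B\le2b+1$, and two markers cannot overlap. Indeed, suppose that the second starts $i$ positions after the first, with $0<i<B$. Its initial run $0^b$ then covers the digit $1$ at position $b+1$ of the first marker if $i\le b$, and the final digit $1$ if $i>b$.

As a consequence, changing a carried letter neither creates nor destroys a marker. In a uniform string, given the positions of the markers and all the other digits, the carried letters are therefore independent and uniform.

Finally, let $\phi_N$ be the probability that $N$ fair digits contain no marker. One has $\phi_N=1$ for $N<B$. For $N\ge B$, the absence of overlaps gives $\phi_N=\phi_{N-1}-p\,\phi_{N-B}$, so $\phi_N\le(1-p)\phi_{N-1}$.

Fix $\epsilon>0$ and let $p'=(1+\epsilon)p$. Since $Bp\to0$, one has $p(1-p')^{-B}\le p'$ for small $p_0$. An induction on $N$ then gives $\phi_N\ge(1-p')\phi_{N-1}$. Hence, for $N\ge B$,
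\begin{equation}
\big(1-(1+\epsilon)p\big)^N\le\phi_N\le(1-p)^{N-B+1}
\label{avoid}
\end{equation}

\begin{thebibliography}{99}

\bibitem{smith} N. R. Smith, Phys. Rev. E 106, L042202 (2022).

\bibitem{gutierrez} R. Guti\'errez, A. Canella-Ortiz and C. P\'erez-Espigares, {\it Finding the effective dynamics to make rare events typical in chaotic maps}, arXiv:2304.13754.

\bibitem{monthus} C. Monthus, {\it Large deviations and conditioning for chaotic non-invertible deterministic maps: analysis via the forward deterministic dynamics and the backward stochastic dynamics}, arXiv (November 2023).

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. 36, 183 (1983).

\bibitem{kifer} Y. Kifer, Trans. Amer. Math. Soc. 321, 505 (1990).

\bibitem{debruijn} N. G. de Bruijn, Proc. Kon. Ned. Akad. Wetensch. 49, 758 (1946).

\bibitem{CG} J.-R. Chazottes and D. Gabrielli, {\it Large deviations for empirical entropies of $g$-measures}, Nonlinearity 18, 2545 (2005).

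\bibitem{ABM} N. \'Alvarez, V. Becher and M. Mereb, {\it Poisson generic sequences}, arXiv:2202.01632.

\bibitem{ABCMPW} N. \'Alvarez, V. Becher, E. Cesaratto, M. Mereb, Y. Peres and B. Weiss, {\it Poisson genericity in numeration systems with exponentially mixing probabilities}, arXiv:2411.04116.

\bibitem{HP} M. Hochman and N. Paviato, {\it A threshold for Poisson behavior of non-stationary product measures}, arXiv:2501.11423.

\bibitem{MEY} S. Marcovich, T. Etzion and E. Yaakobi, {\it Covering sequences for $\ell$-tuples}, arXiv:2206.03711.

\bibitem{DNW} P. Dupuis, C. Nuzman and P. Whiting, Ann. Probab. 32, 2765 (2004).

\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Ann. of Math. 153, 355 (2001).

\bibitem{HK} Y. Hamana and H. Kesten, Probab. Theory Relat. Fields 120, 183 (2001).

\bibitem{LE} C. T. Li and A. El Gamal, IEEE Trans. Inf. Theory 64, 6967 (2018).

\bibitem{GF} D. Goc and G. Flamich, {\it On channel simulation with causal rejection samplers}, arXiv:2401.16579.

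\bibitem{DF} P. Diaconis and W. Fulton, Rend. Sem. Mat. Univ. Politec. Torino 49, 95 (1991).

\bibitem{lempel} A. Lempel, IEEE Trans. Comput. C-19, 1204 (1970).

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd edition, Springer (1998).

\bibitem{KS} M. Keane and M. Smorodinsky, Israel J. Math. 26, 188 (1977).

\end{thebibliography}

\end{document}
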